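\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{rem}[thm]{Remark}

\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\renewcommand{\o}[0]{{\mathcal O}}
\newcommand{\z}[0]{{\mathbb Z}}
\newcommand{\q}[0]{{\mathbb Q}}
\newcommand{\cc}[0]{{\mathbb C}}
\newcommand{\p}[0]{{\mathbb P}}
\newcommand{\cK}[0]{{\mathcal K}}
\newcommand{\cH}[0]{{\mathcal H}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}
\newcommand{\spec}[0]{\operatorname{Spec}}
\newcommand{\supp}[0]{\operatorname{Supp}}
\newcommand{\red}[0]{\operatorname{red}}
\newcommand{\codim}[0]{\operatorname{codim}}
\newcommand{\sing}[0]{\operatorname{Sing}}
\newcommand{\depth}[0]{\operatorname{depth}}
\newcommand{\ord}[0]{\operatorname{ord}}
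\newcommand{\ddiv}[0]{\operatorname{div}}
\newcommand{\mix}[0]{\operatorname{Mix}}
\newcommand{\rdown}[1]{\lfloor{#1}\rfloor}
\newcommand{\rup}[1]{\lceil{#1}\rceil}
\newcommand{\simq}[0]{\sim_{\q}}

\begin{document}

\title[Vanishing at log canonical centers]{Local Kawamata--Viehweg vanishing\\
at log canonical centers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

Let $(X,\Delta)$ be a pair and $D$ a $\z$-divisor that differs from some
$0\leq \Delta'\leq \Delta$ by a $\q$-Cartier divisor. Koll\'ar's local form of
the Kawamata--Viehweg theorem \cite[Thm.2]{k-loc} states that $\o_X(-D)$ is
Cohen--Macaulay (CM) if $(X,\Delta)$ is dlt. For semi log canonical (slc) pairs
this fails, but $\depth_x\o_X(-D)\geq\min\{3,\codim_Xx\}$ still holds when $x$
is not a log canonical (lc) center \cite[Thm.3]{k-loc}.

The aim of this note is to prove vanishing {\em at} the lc centers. We show
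that an lc center causes no loss of depth as soon as it lies on a single common
component of $\Delta'$ and $\Delta-\Delta'$. One exceptional divisor with the
analogous property is also enough. For the other centers we find the optimal
vanishing range in terms of their sources.

Kov\'acs \cite{kov-irr} obtained a depth 3 theorem with irrational centers in
place of lc centers, and Patakfalvi and Schwede \cite{pat-sch} proved analogs
of Koll\'ar's theorems in positive characteristic. Alexeev and Hacon
\cite{ale-hac} showed that $\o_X$ has depth $\geq \min\{d+2,\dim X\}$ at closed
points if $(X,\Delta)$ is lc and all lc centers have dimension $\geq d$.
At the generic points of the centers in question, these bounds give nothing
beyond $S_2$. At an isolated lc center, the depth of $\o_X$ was related to the
cohomology of the exceptional divisor by Fujino \cite{fuj-isol} and Chou
\cite{chou}.

The base field is $\cc$ and the terminology is that of \cite{k-book}. Points
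need not be closed. Divisors on a non-normal $X$ are assumed to have no
irreducible component in $\sing X$.

\begin{defn}\label{mix.defn}
Let $(X,\Delta)$ be slc, $D$ a $\z$-divisor and $0\leq \Delta'\leq\Delta$ a
$\q$-divisor such that $\Theta:=\Delta'-D$ is $\q$-Cartier. For a prime divisor
$E$ over $X$, set $\delta_E:=-a(E,X,\Delta)$ and let $\theta_E$ be the
coefficient of $E$ in the pull-back of $\Theta$. We call $E$ {\it mixed} if
$$
0<\{\theta_E\}<\delta_E,
$$
where $\{\ \}$ is the fractional part. Let $\mix\subset X$ be the union of the
centers of the mixed divisors.

A prime divisor $E\not\subset\sing X$ on $X$ is mixed iff it appears in both
$\Delta'$ and $\Delta-\Delta'$. The set $\mix$ is closed and can be read off from
any log resolution; see (\ref{not.say}).
\end{defn}

\begin{thm}\label{mix.thm}
Let $(X,\Delta)$ be slc and $D,\Delta'$ as in (\ref{mix.defn}).
\begin{enumerate}
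\item If $(X,\Delta)$ is dlt outside $\mix$, then $\o_X(-D)$ is CM.
\item More generally, $\o_X(-D)$ is CM (resp.\ $S_k$) iff its restriction to
$X\setminus \mix$ is.
\item $\depth_x\o_X(-D)\geq \min\{3,\codim_Xx\}$ for every $x\in\mix$, even if
$x$ is an lc center.
\end{enumerate}
\end{thm}

In (\ref{mix.thm}.1) the variety $X$ need not be CM, so one cannot reduce to the
dlt case by changing $\Delta$; see (\ref{appl.say}.3). The theorem comes from a
finer statement, which involves the source of an lc center
\cite[Sec.4.5]{k-book}.

\begin{defn}\label{src.defn}
Let $W\subset X$ be an lc center. Near its generic point, take a dlt
modification $\hat X$ of the normalization of $X$, and an lc center
$S\subset \hat X$ that is minimal among those mapping onto $W$. Let $F$ be a
connected component of a general fiber of $S\to W$. With its different, $F$ is a
projective klt pair and $K_F+\Delta_F\simq 0$.

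If the pull-back of $\Theta$ is a Cartier divisor at the generic point of $S$,
then it restricts to a $\q$-divisor $\Theta_F$ on $F$, well defined up to adding
a principal $\z$-divisor. In this case set
$$
h^q(W):=\dim H^q\bigl(F,\o_F(\rdown{\Theta_F})\bigr).
$$
Otherwise set $h^q(W):=0$ for every $q$. Finally let
$r(W):=\codim_{\hat X}S-1$. This is the dimension of the dual complex over the
generic point of $W$. By (\ref{src.prop}), these numbers do not depend on the
choices.
\end{defn}

\begin{thm}\label{main.thm}
Let $(X,\Delta)$ be slc and $D,\Delta'$ as in (\ref{mix.defn}).
\begin{enumerate}
\item Assume that $H^i_x\bigl(X,\o_X(-D)\bigr)\neq 0$ for some $i<\codim_Xx$.
Then there is an lc center $W\ni x$, with generic point $w$, such that for
$j:=i-\codim_Wx$ we have $H^j_w\bigl(X,\o_X(-D)\bigr)\neq 0$ and
$$
h^q(W)\neq 0\qtq{for some $q$ with} j-1-r(W)\leq q\leq j-1.
$$
\item If an lc center $W$ is contained in $\mix$, then $h^q(W)=0$ for every $q$.
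\end{enumerate}
\end{thm}

Since $\o_X(-D)$ is $S_2$, we have $2\leq j<\codim_XW$ in (\ref{main.thm}.1),
and $w\notin\mix$ by (\ref{main.thm}.2). Thus Theorem \ref{main.thm} implies all
parts of Theorem \ref{mix.thm}.

For a given pair, the condition on $h^q(W)$ is necessary for non-vanishing but
not sufficient, as simple normal crossing (snc) pairs show. However, the range in
(\ref{main.thm}.1) is optimal for {\em every} source and {\em every} value of
$r(W)$; see (\ref{appl.say}.2). The inequalities in (\ref{mix.defn}) are also
sharp; see (\ref{appl.say}.4).

\begin{say}[Applications and examples]\label{appl.say}{\ }

(\ref{appl.say}.1) Using only $j\geq 2$ we get
$$
\depth_x\o_X(-D)\geq \min\bigl\{\codim_Xx,\ 2+\codim_Wx\bigr\},
$$
where the minimum runs over the lc centers $W\ni x$ not contained in $\mix$.
This contains \cite[Thm.3.1]{k-loc} and, for $D=0$, the depth bound of
\cite{ale-hac}.

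(\ref{appl.say}.2) Let $(F,\Delta_F)$ be a projective klt pair with
$K_F+\Delta_F\simq 0$, and let $D_F$ be a $\z$-divisor with
$D_F\simq \Delta'_F$ for some $0\leq\Delta'_F\leq \Delta_F$. By (\ref{adj.lem}),
every source is of this form, with $D_F=-\rdown{\Theta_F}$. Let
$\Gamma\subset\p^2$ be a triangle and $Z:=F\times\Gamma^r$, with $\dim Z\geq 2$.
Let $X$ be the affine cone over $Z$ for some ample line bundle. Let
$\Delta,\Delta',D$ be the cones over the pull-backs of $\Delta_F,\Delta'_F,D_F$.

Then $(X,\Delta)$ is slc and $\o_X(-D)$ is CM away from the vertex $v$. The
vertex is an lc center with $r(v)=r$ and $h^q(v)=h^q\bigl(F,\o_F(-D_F)\bigr)$.
For $j\geq 2$, the degree $0$ part of $H^j_v\bigl(X,\o_X(-D)\bigr)$ is
$$
H^{j-1}\bigl(Z,\o_F(-D_F)\boxtimes\o_{\Gamma^r}\bigr)=
\bigoplus_{k=0}^r H^{j-1-k}\bigl(F,\o_F(-D_F)\bigr)^{\oplus\binom{r}{k}}.
$$
So every degree $2\leq j<\dim X$ allowed by (\ref{main.thm}.1) does occur.

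(\ref{appl.say}.3) In (\ref{appl.say}.2) take $r=0$ and $F=\p^1\times A$, where
$A$ is a positive dimensional Abelian variety. Let $A_1,\dots,A_4$ be distinct
fibers of $F\to\p^1$ and set $\Delta_F=\frac12\sum A_i$,
$\Delta'_F=\frac14\sum A_i$ and $D_F=A_1$. Then (\ref{mix.thm}.1) applies. Since
$H^1(F,\o_F)\neq 0$, the cone $X$ is not CM and carries no dlt boundary.

(\ref{appl.say}.4) Let $X\subset{\mathbb A}^4$ be the quadric cone. Let
$\Delta'$ be a combination of planes from one family and $\Delta-\Delta'$ a
combination of planes from the other. In each of them, let the coefficients be
less than 1 and have sum 2. Let $D$ be the sum of two planes from the first
family. Then $(X,\Delta)$ is lc and is klt outside the vertex, but $\o_X(-D)$ is
not CM.

Take one plane from each family, with coefficients $a,b\in[0,1)$. For these
planes, the blow-up of their common line and the blow-up of the vertex, the pair
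$(\{\theta_E\},\delta_E)$ equals
$$
(a,a),\quad (0,b),\quad (a,a+b-1)\qtq{and}(0,1).
$$
Every non-mixed value with $\delta_E\geq 0$ arises this way.

(\ref{appl.say}.5) Let $(X,\Delta)$ be lc, and dlt outside a closed point $x$.
Let $D$ be $\q$-Cartier and take $\Delta'=0$. Suppose that $D$ has non-integral
multiplicity along one divisor of discrepancy $-1$ whose center contains $x$.
Then $\o_X(D)$ and $\o_X(-D)$ are both CM.

(\ref{appl.say}.6) Let $X$ be lc, and klt outside a closed point $x$. For
$D=-nK_X$ we have $\theta_E\equiv n\delta_E \bmod \z$. Hence $\omega_X^{[n]}$ is
CM if $0<\{n\delta_E\}<\delta_E$ for one divisor $E$ whose center contains $x$.
For instance, one such divisor with $-1<a(E,X)<-\frac12$ makes both
$\omega_X^{[2]}$ and $\omega_X^{[-1]}$ CM.

(\ref{appl.say}.7) Let $(X,\sum a_iD_i)$ be lc, and klt outside $\cup D_i$, where
$1-\frac1n\leq a_i<1$. For $1\leq m\leq n-2$ take $D=m(K_X+\sum D_i)$ and
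$\Delta'=\sum m(1-a_i)D_i$. Every $D_i$ is mixed, so
$\omega_X^{[-m]}(-m\sum D_i)$ is CM. In \cite[4.8]{k-loc} the pair had to be dlt.
\end{say}

\begin{say}[Triples and strata]\label{not.say}
A {\it triple} $(X,\Delta,\Theta)$ is a quasi-projective slc pair together with
a $\q$-Cartier $\q$-divisor $\Theta$ such that $\{\Theta\}\leq \Delta$. Mixed
divisors and the numbers $h^q(W)$ make sense for triples. They do not change if a
principal $\z$-divisor is added to $\Theta$. Set
$$
\Theta^*:=K_X+\Delta-\Theta.
$$
Since $\theta^*_E\equiv\delta_E-\theta_E\bmod\z$, we see that
$(X,\Delta,\Theta^*)$ is a triple with the same mixed divisors.

Let $\bar X$ be the normalization. If $Y$ is normal and is projective and
birational over $\bar X$, we write $K_Y+\Delta_Y$ and $\Theta_Y$ for the
pull-backs of $K_X+\Delta$ and $\Theta$. We call $Y$ a {\it log resolution} if
it is smooth and $\Delta_Y$, $\{\Theta_Y\}$ are supported on one snc divisor
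$\sum E_i$. We call it a {\it dlt model} if $(Y,\Delta_Y)$ is dlt and
$\{\Theta_Y\}\leq\Delta_Y$. The usual dlt modifications are dlt models.

A divisor $E$ is non-mixed iff $\{-\theta_E\}\leq 1-\delta_E$. On a log
resolution,
$$
\{-\theta_E\}\leq {\textstyle\sum}\ord_E(E_i)\{-\theta_{E_i}\}\qtq{and}
{\textstyle\sum}\ord_E(E_i)(1-\delta_{E_i})\leq 1-\delta_E.
$$
Thus $\mix$ is the union of the images of the mixed $E_i$.

The {\it strata} of a pair are its irreducible components and its lc centers.
A stratum is {\it minimal over} $W$ if it is minimal among the strata mapping
onto $W$. A stratum $T$ of a log resolution or dlt model $Y$ is {\it integral}
if $T\not\subset\supp\{\Theta_Y\}$. This notion is the same for $\Theta$ and
$\Theta^*$. For integral $T$, the restriction $\Theta_T$ is defined up to a
principal $\z$-divisor. We write $\Delta_T$ for the different. On a log
resolution we set
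$$
P_T:=\o_T\bigl(\rup{\Theta_T-\Delta_T}\bigr).
$$
This line bundle is $\q$-linearly equivalent over $X$ to
$K_T+\{\Delta_T-\Theta_T\}$.

We use three known facts, in which $\hat X$ denotes a dlt model.

(\ref{not.say}.1) \cite{amb,fuj-slc} An intersection of strata of $X$ is a union
of strata. If $V$ is a stratum and $\partial V$ is the union of the strata
strictly contained in $V$, then $V\setminus\partial V$ is normal.

(\ref{not.say}.2) \cite[4.40]{k-book} Let $\bar W\subset \bar X$ be an lc
center. Any two strata of $\hat X$ that are minimal over $\bar W$ are joined by a
chain of such strata, in which consecutive members are divisors on a common
stratum with image $\bar W$.

(\ref{not.say}.3) \cite[4.42]{k-book} Let $T\subset \hat X$ be a stratum, with
Stein factorization $T\to Z_T\to\bar X$. Let $W_T\subset Z_T$ be an irreducible
component of the preimage of a stratum of $\bar X$. Then $W_T$ is the image of a
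stratum of $T$. A stratum of $T$ that is minimal over $W_T$ is also minimal over
the image of $W_T$ in $\bar X$.
\end{say}

The proof of (\ref{main.thm}.1) applies the splitting method of Koll\'ar and
Kov\'acs \cite{k-k-db} to a single eigenspace on a cyclic cover. The cover itself
is usually not lc. Eigenspaces of Du~Bois complexes of cyclic covers are also
studied in \cite{hiatt}.

\begin{say}[The method of Du Bois eigenspaces]\label{db.say}
Let $\mu_m$ act on a reduced scheme $Z$, let $p:Z\to X$ be proper and invariant,
and let $\Sigma\subset Z$ be closed and invariant. Let
$\underline\Omega^0_{Z,\Sigma}$ be the Du~Bois complex of the pair
\cite[Chap.6]{k-book}. We use its functorial model \cite{hub-jor}, so that
$\mu_m$ acts on it. For the tautological character $\chi$, set
$$
\cK(Z,\Sigma):=\bigl(Rp_*\underline\Omega^0_{Z,\Sigma}\bigr)^{\chi}.
$$
This complex lives in degrees $\geq 0$, has coherent cohomology sheaves $\cH^a$,
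and is contravariant for equivariant maps of pairs. The first three of the
following properties are standard.

(\ref{db.say}.1) For $\Sigma\subset\Sigma_1\subset Z$ there is an exact triangle
$\cK(Z,\Sigma_1)\to\cK(Z,\Sigma)\to\cK(\Sigma_1,\Sigma)$.

(\ref{db.say}.2) If $\rho:Z_1\to Z$ is finite, equivariant and an isomorphism
over $Z\setminus\Sigma$, then $\cK(Z,\Sigma)\cong\cK(Z_1,\rho^{-1}\Sigma)$.

(\ref{db.say}.3) If $Z$ is seminormal, then $\cH^0(\underline\Omega^0_{Z,\Sigma})$
is the ideal sheaf $I_\Sigma$. If $\Sigma$ is a divisor and $(Z,\Sigma)$ is lc,
then $\underline\Omega^0_{Z,\Sigma}\cong I_\Sigma$ \cite{k-k-db}.

(\ref{db.say}.4) $\cK(Z,\Sigma)$ does not change if we add to $\Sigma$ an
invariant closed set $\Sigma_1$ of points with nontrivial stabilizers. Indeed,
treating one subgroup at a time, we may assume that a nontrivial subgroup fixes
$\Sigma_1$ pointwise. Since $\chi$ is faithful,
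$\cK(\Sigma_1,\Sigma_1\cap\Sigma)=0$. Now use (\ref{db.say}.1--2).

(\ref{db.say}.5) Let $p$ be finite and let $I$ be an invariant ideal sheaf with
zero set $\Sigma$, not necessarily radical. Then
$$
H^a_y\bigl((p_*I)^\chi\bigr)\to H^a_y\bigl(\cK(Z,\Sigma)\bigr)
\qtq{is onto for every $a$ and every $y\in X$.}
$$
This is the $\chi$-part of the local dual of the injectivity theorem of Kov\'acs
and Schwede \cite{kov-sch}, in the form given in \cite[3.2]{mss}.

(\ref{db.say}.6) Let $p$ be finite and let $g\in\o_X$ be a non-zerodivisor on
$Z$ whose zero set lies in $\Sigma$. Then multiplication by $g$ is surjective on
$H^a_y\bigl(\cK(Z,\Sigma)\bigr)$. To see this, apply (\ref{db.say}.5) to
$I=gI_\Sigma$; the resulting map factors through multiplication by $g$.
\end{say}

\begin{claim}\label{claim}
Over the local ring of a point $y\in X$, consider a commutative square in the
derived category
$$
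\begin{array}{ccc}
J & \to & {\mathcal A}\\
\downarrow && \downarrow\\
\cK & \to & {\mathcal B}
\end{array}
$$
where $\cK$ lives in degrees $\geq 0$ and $J\subset\cH^0(\cK)$. Let
${\mathcal C}$ be the cone of ${\mathcal A}\to{\mathcal B}$. Suppose that
$\cH^0(\cK)/J$, the higher cohomology of $\cK$ and all the cohomology of
${\mathcal C}$ have finite length. Fix $a\geq 1$ and assume that
\begin{enumerate}
\item $H^a_y\bigl(\cH^0(\cK)\bigr)\to H^a_y(\cK)$ is onto,
\item $J\to{\mathcal A}$ has a left inverse and
\item $\cH^a({\mathcal C})=0$.
\end{enumerate}
Then $\cH^a(\cK)=0$.
\end{claim}

Proof. By (2) and (3), $H^{a+1}_y(J)\to H^{a+1}_y({\mathcal B})$ is injective.
Hence so is $H^{a+1}_y(J)=H^{a+1}_y\bigl(\cH^0(\cK)\bigr)\to H^{a+1}_y(\cK)$.
By (1), the kernel of the latter map is $\cH^a(\cK)$. \qed

\begin{say}[Proof of (\ref{main.thm}.1)]\label{pf1.say}{\ }

Set $L:=\o_X(-D)$. By local duality, $x$ lies in the support of
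${\mathcal E}xt^{-i-\dim\bar x}(L,\omega_X^\bullet)$. Let $W\ni x$ be an
irreducible component of this support, $w$ its generic point and
$j=i-\codim_Wx$. Then $H^j_w(L)$ is nonzero and has finite length, and
$2\leq j<\codim_XW$. We derive a contradiction from the following assumption.

\medskip
(\ref{pf1.say}.1) Either $W$ is not an lc center, or $h^q(W)=0$ for
$j-1-r(W)\leq q\leq j-1$.
\medskip

{\it The cover.} Shrinking $X$ around $w$, we may assume that $X$ is affine,
every stratum contains $W$, $K_X+\Delta\simq 0$ and $n\Theta=\ddiv\varphi$. Let
$U\subset X$ be the open set where $\Theta$ is a Cartier divisor. After changing
$D$ in its linear equivalence class, $\varphi$ is a unit at the generic point of
every stratum that meets $U$.

Choose a regular function $g$ that vanishes on $W$ and on no stratum different
from $W$. Set $H:=\ddiv g$. Let $f:Y\to X$ be a log resolution whose snc divisor
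contains $\supp f^*H$.

Consider the following finitely many schemes $Z$: the scheme $X$, the
normalizations $\bar V$ of the strata $V\neq W$ that meet $U$, and the strata of
$Y$ that map onto such a $V$. Choose $k$ so large that
$\Theta_\epsilon:=\Theta+\frac1kH$ has the same round-down as $\Theta$ on each
$Z$. Then every component of $H|_Z$ has non-integral coefficient in
$\Theta_\epsilon|_Z$. Set $m:=nk$ and
$$
\tilde Z:=\spec_Z\ \bigoplus_{b=0}^{m-1}u^b\,
\o_Z\bigl(\rdown{b\,\Theta_\epsilon|_Z}\bigr)\qtq{where}u^m=\varphi^kg^n.
$$
The group $\mu_m$ acts on $u$ by $\chi$. The action is free over a point of $Z$
iff some $\chi$-eigenfunction is invertible there, that is, iff
$\Theta_\epsilon|_Z$ is Cartier at that point. For $\pi:\tilde X\to X$ this
locus is $U\setminus H$. In the second argument of $\cK$ we write closed subsets
of $Z$ in place of their preimages.

Set $\cK:=\cK(\tilde X,\rdown{\Delta'})$. The scheme $\tilde X$ is $S_2$ and has
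only nodes in codimension 1, so it is seminormal. By (\ref{db.say}.3),
$$
\cH^0(\cK)\cong\o_X\bigl(\rdown{\Theta}-\rdown{\Delta'}\bigr)=L.
$$
By (\ref{db.say}.4) we may add $H$ to $\rdown{\Delta'}$. Hence $g$ acts
surjectively on $H^j_w(\cK)$ by (\ref{db.say}.6). We claim that
$$
\supp\cH^a(\cK)\subset W\ \mbox{ for $a\geq 1$}\qtq{and}\cH^{j-1}(\cK)_w=0.
\eqno{(\ref{pf1.say}.2)}
$$
Granting this, there is an exact sequence
$$
0\to H^j_w(L)\to H^j_w(\cK)\to \cH^j(\cK)_w.
$$
The middle term has finite length and is $g$-divisible, so it is zero. Thus
$H^j_w(L)=0$, a contradiction.

\medskip

{\it Reduction to one stratum.} Starting from $\rdown{\Delta'}$, add the
remaining strata of $X$ one by one, in order of increasing dimension. By
(\ref{not.say}.1) and (\ref{db.say}.1--2), $\cK$ is a successive extension of
complexes $\cK_V:=\cK\bigl(\red\pi^{-1}V,\partial V\bigr)$. It is enough to prove
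(\ref{pf1.say}.2) for each $\cK_V$.

If $V$ misses $U\setminus H$, then $\cK_V=0$ by (\ref{db.say}.4). So let
$V\neq W$ meet $U$, and let $\tilde V$ be the above cover of $\bar V$. It is the
normalization of $\red\pi^{-1}V$. By (\ref{not.say}.1), the two are isomorphic
over $(V\setminus\partial V)\cap(U\setminus H)$. Over the rest of
$V\setminus\partial V$, all points of both schemes have nontrivial stabilizers.
For $\tilde V$ this is clear over $H$, and it follows from (\ref{cartier.lem})
elsewhere. Therefore (\ref{db.say}.2) and (\ref{db.say}.4) give
$$
\cK_V\cong\cK(\tilde V,\partial V).
$$
So $\cK_V$ satisfies (\ref{claim}.1) at every point, by (\ref{db.say}.3) and
(\ref{db.say}.5).

\medskip

{\it The square.} Let $S\subset Y$ be a stratum that is minimal over $V$. It is
integral, since $\varphi$ is a unit at its generic point. The divisor
$E:=\Delta_S^{=1}$ maps into $\partial V$. Let $N$ be the sum of the integral
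components of $E$ that map into $H$. Every stratum contained in $N$ maps onto
$W$. In particular $N=0$ if $W$ is not an lc center.

The branch divisor of $\tilde S\to S$ is snc with $E$, so $\tilde S$ with the
reduced preimage of $E$ is lc. By (\ref{db.say}.3), $\cK(\tilde S,E)=Rf_*M$.
Here $M$ is the sheaf of those $h$ for which $\ddiv h+\Theta_\epsilon|_S$ is
effective and contains $E$ in its support.

Compare the coefficients of $M$ and $P_S(N)$ along a prime divisor of $S$ that
has coefficient $\theta$ in $\Theta_S$. Along $N$ both are $\theta$. Along the
other integral components of $E$ both are $\theta-1$. Everywhere else the
coefficient of $M$ is $\rdown{\theta}$ and that of $P_S(N)$ is at least
$\rdown{\theta}$. Thus $M\subset P_S(N)$.

Let $J$ be the module of those $h\in\cc(V)$ for which $\varphi h^n$ is regular
on $\bar V$ and vanishes over $\partial V$. Identifying $h$ with $uh$, we have
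$J\subset\cH^0(\cK_V)\subset\cc(V)$. Pulling back to $\tilde S$ gives
$$
\begin{array}{ccc}
J & \to & Rf_*P_S\\
\downarrow && \downarrow\\
\cK_V & \to & Rf_*P_S(N).
\end{array}
$$
The square commutes, since this can be checked on $\cH^0$. The top arrow has a
left inverse by (\ref{split.lem}), which is (\ref{claim}.2).

The cone ${\mathcal C}=Rf_*\bigl(P_S(N)/P_S\bigr)$ is supported on $W$. Outside
$W$ we have $J\subset\cH^0(\cK_V)\subset f_*P_S$. These sheaves are torsion free
on $V$, the first two have rank 1, and $J$ is a direct summand of the third. So
$J=\cH^0(\cK_V)$ outside $W$.

Suppose that the support of $\oplus_{a\geq 1}\cH^a(\cK_V)$ has a generic point
$y\notin W$. Then (\ref{claim}) applies at $y$ for every $a\geq 1$, which is
absurd. This proves the first half of (\ref{pf1.say}.2).

Finally, filter $P_S(N)$ by the number of components of $N$ along which poles
are allowed. The graded pieces of $P_S(N)/P_S$ are direct sums of the sheaves
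$P_T$, where $T$ runs over the irreducible components of the intersections of
components of $N$. Each $T$ is integral and maps onto $W$. By (\ref{van.cor}) and
(\ref{pf1.say}.1), $(R^{j-1}f_*P_T)_w=0$. Hence (\ref{claim}.3) holds for $y=w$
and $a=j-1$. This gives the second half of (\ref{pf1.say}.2). \qed
\end{say}

\begin{rem}
Let $Z\subset X$ be a union of lc centers. Take $\Theta=0$ and use
$\cK(\tilde X,Z)$ in the above proof. Its $\cH^0$ contains $I_Z$ and agrees with
it outside $W$. We obtain (\ref{main.thm}.1) for $I_Z$, with one additional
possibility: $j=1$ and $W$ is an irreducible component of $Z$. This refines
\cite[Thm.3.2]{k-loc}.
\end{rem}

\begin{say}[Proof of (\ref{main.thm}.2)]\label{pf2.say}{\ }

We show that a mixed divisor can be followed down to the source. We may assume
that $X$ is affine. The center on $\bar X$ of some mixed divisor contains a
subvariety $\bar W$ that maps onto $W$. It is an lc center by
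(\ref{preim.lem}).

Fix a dlt model $\hat X$. Its integral strata are triples by (\ref{adj.lem}).
Let $T$ be minimal among the integral strata over which there is a mixed divisor
$B$ whose image in $\bar X$ contains $\bar W$. A component of $\hat X$ has this
property, so $T$ exists.

The image of $B$ in $Z_T$ contains an irreducible component $W_T$ of the preimage
of $\bar W$ that maps onto $\bar W$. By (\ref{not.say}.3) there is a stratum
$S\subset T$ that is minimal over $W_T$, and we may use it to compute $h^q(W)$.

If $S$ is not integral, there is nothing to prove. If $S=T$, then $B$ dominates
$Z_T$. It therefore gives a mixed divisor over the general fiber $F$, and
$h^q(W)=0$ by (\ref{forms.prop}.1) and (\ref{forms.say}.2).

It remains to exclude the case when $S$ is integral and $S\neq T$. Choose a
component $T_1$ of $\rdown{\Delta_T}$ that contains $S$. It is integral, so
$T_1\neq B$. Apply (\ref{mmp.lem}) to $T\to Z_T$, the divisors $B,T_1$ and the
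generic point $z$ of $W_T$. We get a triple $(T^+,\Delta^+,\Theta^+)$.

In case (\ref{mmp.lem}.2), let $C\cong\p^1$ be a general fiber. Since
$\Theta^+\cdot C=0$, the number $\{\Theta^+\}\cdot C$ is an integer. On the other
hand $B$ is mixed and $\Delta^+\cdot C=2$, so
$$
0<\{\Theta^+\}\cdot C<(\Delta^+-T_1)\cdot C\leq 1.
$$
This is impossible.

In case (\ref{mmp.lem}.1), the pull-back of $B$ to the normalization of
$T_1\subset T^+$ has a component $Q$ whose image contains $z$. Let $b>0$ be its
coefficient. Since $B$ is mixed, $(T^+,\Delta^+-\epsilon B,\Theta^++sB)$ is a
triple for $|s|\leq\epsilon\ll 1$. By (\ref{adj.lem}),
$$
\{\theta_Q+sb\}\leq\delta_Q-\epsilon b\qtq{for} |s|\leq\epsilon.
$$
Taking $s=0$ gives $\{\theta_Q\}<\delta_Q$. Letting $s\to 0$ from below gives
$\theta_Q\notin\z$. So $Q$ is a mixed divisor over $T_1$ whose image contains
$\bar W$. This contradicts the minimality of $T$. \qed
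\end{say}

\subsection*{Models and adjunction}{\ }

Every dlt model has a log resolution that is an isomorphism at the generic
points of the strata \cite{szabo}. We also need the converse.

\begin{lem}\label{model.lem}
Let $Y$ be a log resolution of a triple. There is a $\q$-factorial dlt model
$\hat X$ such that $Y\dashrightarrow\hat X$ is an isomorphism at the generic
points of the strata of $Y$ and of the mixed divisors on $Y$. In particular, the
strata of $Y$ and of $\hat X$ correspond bijectively.
\end{lem}

Proof. Let $\Gamma$ be the coefficientwise maximum of $\Delta_Y$ and
$\{\Theta_Y\}$. Over $\bar X$, the divisor $K_Y+\Gamma$ is $\q$-linearly
equivalent to $A:=\Gamma-\Delta_Y$, which is effective and exceptional. By
\cite[3.4]{birkar}, the $(K_Y+\Gamma)$-MMP over $\bar X$ with ample scaling
terminates and contracts $A$. Its steps are isomorphisms outside $\supp A$, and
$\supp A$ contains no stratum and no mixed divisor. \qed

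\begin{lem}\label{adj.lem}
Let $(X,\Delta,\Theta)$ be a normal triple. Let $T$ be the normalization of a
component of $\rdown{\Delta}$ that has coefficient $0$ in $\Theta$. Then
$(T,\Delta_T,\Theta|_T)$ is a triple.
\end{lem}

Proof. The pair $(T,\Delta_T)$ is lc. Let $Q\subset T$ be a prime divisor. We
need $\{\theta_Q\}\leq\delta_Q$, which is clear if $\delta_Q=1$.

Otherwise $(X,\Delta)$ is plt at the image of the generic point of $Q$. There
$X$ has a cyclic quotient singularity, of order $e$ say. By \cite[16.6]{k-etal},
$\z$-divisors restrict to $T$ with coefficient in $\frac1e\z$ along $Q$, and
$\delta_Q=1-\frac1e+d$, where $d$ is the coefficient of $Q$ in $(\Delta-T)|_T$.
Write $\Theta=\rdown{\Theta}+\{\Theta\}$. The first term contributes at most
$1-\frac1e$ to $\{\theta_Q\}$ and the second at most $d$. \qed

\medskip

The next argument is modeled on the construction of $\p^1$-links in
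\cite[Sec.4.4]{k-book}.

\begin{lem}\label{mmp.lem}
Let $(T,\Delta,\Theta)$ be a normal triple and $T\to Z$ a projective surjection
with connected fibers onto a normal variety. Assume that $K_T+\Delta$ and
$\Theta$ are $\q$-linearly trivial over $Z$. Let $B_1\neq B_2$ be divisors over
$T$, each of them either mixed or a component of $\Delta$. Let $z\in Z$ lie in
the images of both.

After shrinking $Z$ around $z$, there is a $\q$-factorial triple
$(T^+,\Delta^+,\Theta^+)$, projective over $Z$ and birational to $T$ over $Z$,
with the same numbers $\delta_E,\theta_E$, such that $B_1,B_2$ are divisors on
$T^+$ and
\begin{enumerate}
\item either $z$ lies in the image of $B_1\cap B_2$,
\item or there is a morphism $T^+\to Z^+$ over $Z$, with general fiber $\p^1$,
such that $B_1$ and $B_2$ both dominate $Z^+$.
\end{enumerate}
\end{lem}

Proof. By (\ref{model.lem}) we may assume that $T$ is $\q$-factorial and dlt, and
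that the $B_i$ are components of $\Delta$. Run the
$(K_T+\Delta-\epsilon B_1)$-MMP over $Z$ with ample scaling. Since
$K_T+\Delta\sim_{\q,Z}0$, it terminates by \cite[1.1]{birkar}. All its models are
triples with the same $\delta_E,\theta_E$. The divisor $B_1$ is positive on each
contracted ray, so it is never contracted.

Suppose that (1) holds on none of the models. After shrinking $Z$, the divisors
$B_1$ and $B_2$ are disjoint on every model. Each contraction is then finite on
$B_2$, so $B_2$ is not contracted either.

If $-B_1$ were nef over $Z$ on the last model, then $B_1$ would be a union of
fibers, and it would meet $B_2$ over $z$. So we end with a Mori fiber space
$T^+\to Z^+$ on which $B_1$ is relatively ample. It is finite on $B_2$, which
gives (2). \qed

\medskip

Let $C$ be the normalization of the conductor divisor of $\bar X$. It carries an
involution $\tau$ over $X$ that preserves the different. Since $X$ is $S_2$, the
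fibers of $\bar X\to X$ are the classes of the equivalence relation generated by
$\tau$; see \cite[Sec.5.1]{k-book}.

\begin{lem}\label{preim.lem}
The preimage in $\bar X$ of a stratum $V\subset X$ is a union of strata.
\end{lem}

Proof. Let $V'$ be the union of the strata of $\bar X$ that map into $V$. It maps
onto $V$. By (\ref{not.say}.3), its preimage in $C$ is the union of the strata of
$C$ that map into $V$. This set is $\tau$-invariant, so $V'$ is a union of
fibers. \qed

\subsection*{Conditions for (\ref{claim}.1)}{\ }

The following lemma allowed us to replace $\red\pi^{-1}V$ by its normalization.

\begin{lem}\label{cartier.lem}
Let $(X,\Delta,\Theta)$ be a triple, $V$ a stratum at whose generic point
$\Theta$ is Cartier, and $y\in V\setminus\partial V$. If $\Theta|_V$ is Cartier
at $y$, then so is $\Theta$.
\end{lem}

Proof. Shrink $X$ around $y$ so that it is affine, $\partial V=\emptyset$ and
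every stratum contains $V$. We may assume that $V\neq X$ and that
$n\Theta=\ddiv\varphi$, where $\varphi$ is a unit at the generic point of $V$ and
$\varphi|_V$ is a unit on $V$.

We first show that $\Theta$ is a $\z$-divisor near $V$. Let $f:Y\to\bar X$ be a
log resolution such that $\Theta_Y$ and the preimage of $V$ are divisors supported
on the snc divisor. Set $E:=\Delta_Y^{=1}$; its components do not appear in
$\Theta_Y$. Let $E_V$ be the sum of those components of $E$ that map into $V$, and
hence onto $V$. No stratum of $(Y,E-E_V)$ maps into $V$. By (\ref{preim.lem}),
$f(E_V)$ is the whole preimage of $V$ in $\bar X$.

Set $P:=\o_Y\bigl(\rup{\Theta_Y-\Delta_Y}+E\bigr)$. It exceeds
$\o_Y(\rdown{\Theta_Y})$ by an effective exceptional divisor, and
$$
P(-E_V)\sim_{\q,f}K_Y+(E-E_V)+\{\Delta_Y-\Theta_Y\}.
$$
By \cite[3.2]{amb} or \cite[6.3]{fuj-fund}, every associated point of
$R^1f_*P(-E_V)$ is the generic point of the image of a stratum of $(Y,E-E_V)$.
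Hence $f_*P\to f_*(P|_{E_V})$ is onto.

The function $\varphi$ restricts to a unit on $E_V$, so $\supp\Theta_Y$ is
disjoint from $E_V$. Thus the constant $1$ is a section of $P|_{E_V}$. Lift it to
a section $h$ of $f_*P=\o_{\bar X}(\rdown{\Theta_{\bar X}})$. Then $\varphi h^n$
is regular on $\bar X$ and has no zeros on $f(E_V)$. So
$\Theta_{\bar X}=-\ddiv h$ near $f(E_V)$. After shrinking $X$, the divisor
$\Theta$ is therefore a $\z$-divisor.

The cyclic cover $\rho:X_1\to X$ defined by $u^n=\varphi$ is now \'etale in
codimension 1. Thus $(X_1,\rho^*\Delta)$ is slc and $\rho$ maps strata onto
strata. The irreducible components of $\rho^{-1}V$ are permuted transitively by
$\mu_n$, and $\rho$ is \'etale over the generic point of $V$. So these components
are strata, and they are minimal.

By (\ref{not.say}.1), $\red\rho^{-1}V$ is normal. Hence it is the \'etale cover
of $V$ given by $u^n=\varphi|_V$. So $\mu_n$ acts freely over $y$, which means
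that $\Theta$ is Cartier at $y$. \qed

\subsection*{Conditions for (\ref{claim}.2)}{\ }

\begin{lem}\label{split.lem}
With the notation of (\ref{pf1.say}), pull-back of functions gives a map
$J\to Rf_*P_S$ that has a left inverse.
\end{lem}

Proof. A function $0\neq h\in\cc(S)$ is a section of $P_S$ iff
$$
t_Q:=\ord_Qh+\theta_Q>\delta_Q-1
\eqno{(\ref{split.lem}.1)}
$$
for every prime divisor $Q\subset S$. If $h\in J$, then $t_Q\geq 0$ always, and
$t_Q>0$ when $\delta_Q=1$. So $J\subset f_*P_S$.

Since $P_S\simq K_S+\{\Delta_S-\Theta_S\}$, it is a direct summand of the direct
image of the canonical sheaf of a resolved cyclic cover of $S$. By
\cite[3.1]{k-hdi2}, $Rf_*P_S$ is therefore the direct sum of its shifted
cohomology sheaves. It remains to split $J\to f_*P_S$.

Let $h$ be a section of $P_S$. Then
$\Delta_S-\Theta_S-\ddiv h\leq\{\Delta_S-\Theta_S\}$, and the right side is a
klt boundary. So (\ref{split.lem}.1) holds for all divisors over $S$.

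Apply this to the divisors on the stratum $\hat S$ that corresponds to $S$ in
(\ref{model.lem}). For these, $\{t_Q\}\leq\delta_Q$ by (\ref{adj.lem}). Hence
$t_Q\geq 0$, and $t_Q>0$ if $\delta_Q=1$. Thus $\varphi h^n$ is regular on
$\hat S$ and vanishes on $\rdown{\Delta_{\hat S}}$. It descends to the Stein
factorization $Z_{\hat S}$. There it vanishes on the whole preimage of
$\partial V$, by (\ref{preim.lem}) and (\ref{not.say}.3). Moreover
$h\in\cc(Z_{\hat S})$, since this field is algebraically closed in $\cc(S)$.

Normalize $V$ in a Galois extension that contains $\cc(Z_{\hat S})$ and a root
$\varphi^{1/n}$. For each conjugate $h'$ of $h$, the function $\varphi^{1/n}h'$
is regular and vanishes over $\partial V$. The same holds for sums of these. So
the normalized trace from $\cc(Z_{\hat S})$ to $\cc(V)$ maps $f_*P_S$ to $J$,
and it is the identity on $J$. \qed

\subsection*{Conditions for (\ref{claim}.3)}{\ }

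\begin{say}[Twisted forms]\label{forms.say}
Let $G$ be a normal projective variety of dimension $d$, with $\q$-divisors
$\Delta_G,\Theta_G$ such that $K_G+\Delta_G\simq\Theta_G\simq 0$. Write
$m\Theta_G^*=\ddiv\psi$. Let $\tilde G$ be a smooth projective model of the
possibly reducible cover $v^m=\psi$. Define
$$
A^p(G):=\bigl\{\mbox{rational $p$-forms $\beta$ on $G$ such that
$v^{-1}\beta$ is regular on $\tilde G$}\bigr\}.
$$
Its dimension depends only on $\cc(G)$ and on $\psi$ modulo $m$th powers.

Suppose that $G$ is smooth and that $\Delta_G,\{\Theta_G\}$ are supported on an
snc divisor. The normalized cover has rational singularities, so
$H^p\bigl(G,\o_G(\rdown{\Theta^*_G})\bigr)$ is the eigenspace of
$H^p(\tilde G,\o_{\tilde G})$ for the character of $v$. Its complex conjugate is
$v^{-1}A^p(G)$. Since $\rdown{\Theta^*_G}=K_G-\rup{\Theta_G-\Delta_G}$, Serre
duality gives
$$
\dim A^p(G)=h^{d-p}(G,P_G).
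\eqno{(\ref{forms.say}.1)}
$$

Suppose instead that $(G,\Delta_G,\Theta_G)$ is a klt triple, and let
$\nu:Y\to G$ be a log resolution. Then $P_Y$ exceeds $\o_Y(\rdown{\Theta_Y})$ by
an effective exceptional divisor. Together with Kawamata--Viehweg vanishing, this
gives $R\nu_*P_Y=\o_G(\rdown{\Theta_G})$. Hence
$$
\dim A^p(G)=h^{d-p}\bigl(G,\o_G(\rdown{\Theta_G})\bigr).
\eqno{(\ref{forms.say}.2)}
$$

By adjunction, forming $\Theta^*$ commutes, up to linear equivalence, with
restriction to integral strata and to their general fibers.
\end{say}

The next result is a Bochner principle for twisted forms. Related statements are
in \cite{ggk,col-gue}. For ordinary holomorphic forms, part (2) is close to the
results of \cite{k-xu} on lc centers and rationally connected fibrations.

\begin{prop}\label{forms.prop}
Let $(G,\Delta_G,\Theta_G)$ be a connected, projective, dlt triple such that
$K_G+\Delta_G\simq\Theta_G\simq 0$.
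\begin{enumerate}
\item If there is a mixed divisor over $G$, then $A^p(G)=0$ for every $p$.
\item If $G_1$ is an integral component of $\rdown{\Delta_G}$, then
$\dim A^p(G)\leq\dim A^p(G_1)$.
\end{enumerate}
\end{prop}

Proof. In (1) we may assume, by (\ref{model.lem}), that the mixed divisor lies on
$G$. Let $\nu:Y\to G$ be a log resolution such that
$\Gamma:=\nu^{-1}_*\Delta_G+\operatorname{Ex}(\nu)$ is a divisor with snc
support. Then $\{\Theta^*_Y\}\leq\Gamma$, and $K_Y+\Gamma$ is $\q$-linearly
equivalent to an effective exceptional divisor. Let $\alpha$ be the pull-back of
the class of a complete intersection curve on $G$. It is movable and
$(K_Y+\Gamma)\cdot\alpha=0$.

Let $\Omega$ be the orbifold cotangent bundle of $(Y,\Gamma)$, defined on an
adapted cover $\rho:Y'\to Y$. Near a general point of a component $(z_1=0)$ of
$\Gamma$ with coefficient $\gamma$, it is generated by
$z_1^{-\gamma}dz_1,dz_2,\dots,dz_d$. Its determinant is $\rho^*(K_Y+\Gamma)$.

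Since $K_Y+\Gamma$ is pseudo-effective, every quotient of a tensor power of
$\Omega$ has degree $\geq 0$ on $\rho^*\alpha$ \cite[1.3]{cam-pau}. The tensor
powers themselves have degree $0$. Therefore a nonzero section of a tensor power
of $\Omega$ cannot vanish along the preimage of a divisor that is not
$\nu$-exceptional.

Let $0\neq\beta\in A^p(G)$. Consider a prime divisor $(z_1=0)$ with coefficient
$\gamma$ in $\Gamma$ and coefficient $\xi\leq\gamma$ in $\{\Theta^*_Y\}$. If
$\xi=0$, then $v^{-1}\beta$ is holomorphic at its general point. If $\xi>0$, then
$v^{-1}\beta$ is $z_1^{1-\xi}$ times a logarithmic form, hence
$z_1^{\gamma-\xi}$ times a local section of $\wedge^p\Omega$. Thus
$\sigma:=\psi^{-1}\beta^{\otimes m}$ is a nonzero section of
$\Omega^{\otimes pm}$.

Along a mixed divisor we have $0<\xi<\gamma$, so $\sigma$ vanishes there. This
proves (1).

For (2), choose $\psi$ to be a unit at the generic point of $G_1$. Restriction of
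forms then maps $A^p(G)$ to $A^p(G_1)$. If $\beta$ restricts to $0$, then near a
general point of $G_1=(z_1=0)$ the form $v^{-1}\beta$ is $z_1$ times a
logarithmic form. Here $\gamma=1$, so $\sigma$ vanishes along $G_1$. This is
impossible, hence restriction is injective. \qed

\medskip

The next proposition adds $\Theta$ to Koll\'ar's theorem on the uniqueness of
sources.

\begin{prop}\label{src.prop}
Let $W$ be an lc center of a triple $(X,\Delta,\Theta)$. All strata that are
minimal over $W$, on all dlt models, give the same numbers $r(W)$ and $h^q(W)$.
\end{prop}

Proof. We may assume that $m\Theta^*=\ddiv\psi$. A stratum $S$ of a dlt model or
of a log resolution is integral iff $\psi h^m$ is a unit at its generic point for
some $h$. In that case let $\psi_S\in\cc(S)$ be the restriction of this unit. It
is well defined modulo $m$th powers.

Call two strata minimal over $W$ {\it equivalent} if they have the same dimension
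and one of the following holds: neither is integral, or both are integral and a
birational map over $W$ matches the classes $\psi_S$. By (\ref{forms.say}.2), it
is enough to show that any two are equivalent. By (\ref{model.lem}) and
\cite{szabo}, we can pass freely between dlt models and log resolutions.

First fix an lc center $\bar W\subset\bar X$ over $W$ and one dlt model. By
(\ref{not.say}.2), it suffices to compare two minimal strata $S_1,S_2$ that are
divisors on a stratum $T$ with image $\bar W$. If $T$ is not integral, then
neither are the $S_i$.

Otherwise apply (\ref{mmp.lem}) to $(T,\Delta_T,\Theta^*_T)\to Z_T$, the divisors
$S_1,S_2$ and the generic point of $Z_T$. In case (\ref{mmp.lem}.1), adjunction
gives an lc center of $(S_2,\Delta_{S_2})$ that dominates $\bar W$. This
contradicts minimality.

So we are in case (\ref{mmp.lem}.2). The generic fiber of $T^+\to Z^+$ is $\p^1$,
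and $\Delta^+$ restricts to $S_1+S_2=(t=0)+(t=\infty)$ for some coordinate $t$.
Since $T^+$ is a triple, the order of $\psi_T$ at every other point of this fiber
is divisible by $m$. Thus $\psi_T=t^e\psi_0$ modulo $m$th powers, with
$\psi_0\in\cc(Z^+)$. Each $S_i$ is integral iff $m\mid e$. In that case
$\cc(S_i)=\cc(Z^+)$ and $\psi_{S_i}=\psi_0$.

Next we compare two log resolutions $Y_1,Y_2$. Let $S_1\subset Y_1$ be minimal
over $\bar W$, of codimension $s$. By symmetry we may assume that the strata of
$Y_2$ that are minimal over $\bar W$ have codimension $\leq s$. Let $\lambda$ be
a monomial valuation at the generic point of $S_1$ with $\q$-linearly independent
weights. Its log discrepancy for $(X,\Delta)$ is $0$. So it is also monomial at
the generic point of a stratum $S_2\subset Y_2$ \cite[Sec.5.1]{jon-mus}.

The rational rank of $\lambda$ is $s$, so $\codim S_2\geq s$. Hence $S_2$ is
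minimal over $\bar W$, it has codimension $s$, and the weights at $S_2$ are again
independent. For $i=1,2$, the weights at $S_i$ freely generate the value group of
$\lambda$, and the residue field of $\lambda$ is $\cc(S_i)$. So $S_i$ is integral
iff $\lambda(\psi)$ is divisible by $m$ in the value group. In that case
$\psi_{S_i}$ is the residue of any $\psi h^m$ of value $0$. Thus $S_1$ and $S_2$
are equivalent.

Finally we vary $\bar W$. Any two points of $\bar X$ over the generic point of
$W$ are joined by a chain of $\tau$-identifications. They are generic points of
lc centers by (\ref{preim.lem}). Let $c\in C$ lie over the generic point of
$\bar W$. By (\ref{not.say}.3), $c$ is the generic point of a stratum of $C$. A
stratum minimal over it, on the birational transform of $C$, is also minimal over
$\bar W$.

The two previous steps apply to the triple $(C,\Delta_C,\Theta^*|_C)$ and the
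function $\psi|_C$. The involution $\tau$ preserves both. So $c$ and $\tau(c)$
give equivalent strata. \qed

\begin{cor}\label{van.cor}
Let $f:Y\to X$ be a log resolution of a triple. Let $T$ be an integral stratum
that maps onto an lc center $W$ with generic point $w$. If
$(R^af_*P_T)_w\neq 0$, then $h^q(W)\neq 0$ for some $q$ with
$a-r(W)\leq q\leq a$.
\end{cor}

Proof. Let $G$ be a connected component of a general fiber of $T\to W$, and set
$d:=\dim G$. Then $H^a(G,P_G)\neq 0$, so $A^{d-a}(G)\neq 0$ by
(\ref{forms.say}.1). By (\ref{model.lem}) and (\ref{adj.lem}), we may replace $G$
by the corresponding fiber on a dlt model, which is a dlt triple.

A non-integral component of $\rdown{\Delta_G}$ would be mixed, so there is none
by (\ref{forms.prop}.1). Pass to a component using (\ref{forms.prop}.2) and
repeat. We end with a klt stratum $F\subset G$ such that $A^{d-a}(F)\neq 0$. It
is a component of a general fiber of an integral stratum $S$ that is minimal over
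$W$.

By (\ref{forms.say}.2), $h^q(W)\neq 0$ for $q=a-(\dim T-\dim S)$. Since
$\dim T<\dim X$, we have $0\leq\dim T-\dim S\leq r(W)$. \qed

\begin{thebibliography}{MSS17}

\bibitem[AH12]{ale-hac}
V.~Alexeev and C.~D. Hacon, \emph{Non-rational centers of log canonical
singularities}, J. Algebra \textbf{369} (2012), 1--15.

\bibitem[Amb03]{amb}
F.~Ambro, \emph{Quasi-log varieties}, Proc. Steklov Inst. Math. \textbf{240}
(2003), 214--233.

\bibitem[Bir12]{birkar}
C.~Birkar, \emph{Existence of log canonical flips and a special LMMP},
Publ. Math. IH\'ES \textbf{115} (2012), 325--368.

\bibitem[CP19]{cam-pau}
F.~Campana and M.~P\u{a}un, \emph{Foliations with positive slopes and birational
stability of orbifold cotangent bundles}, Publ. Math. IH\'ES \textbf{129} (2019),
1--49.

\bibitem[Cho13]{chou}
C.-C. Chou, \emph{On isolated log canonical centers}, arXiv:1304.4173.

\bibitem[CG25]{col-gue}
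T.~C. Collins and H.~Guenancia, \emph{Log Calabi--Yau manifolds: holomorphic
tensors, stability and universal cover}, arXiv:2509.07508.

\bibitem[Fuj11a]{fuj-fund}
O.~Fujino, \emph{Fundamental theorems for the log minimal model program},
Publ. Res. Inst. Math. Sci. \textbf{47} (2011), 727--789.

\bibitem[Fuj11b]{fuj-isol}
O.~Fujino, \emph{On isolated log canonical singularities with index one},
J. Math. Sci. Univ. Tokyo \textbf{18} (2011), 299--323.

\bibitem[Fuj14]{fuj-slc}
O.~Fujino, \emph{Fundamental theorems for semi log canonical pairs},
Algebr. Geom. \textbf{1} (2014), 194--228.

\bibitem[GGK19]{ggk}
D.~Greb, H.~Guenancia and S.~Kebekus, \emph{Klt varieties with trivial canonical
class: holonomy, differential forms, and fundamental groups}, Geom. Topol.
\textbf{23} (2019), 2051--2124.

\bibitem[Hia26]{hiatt}
S.~Hiatt, \emph{Cyclic covers via mixed Hodge modules}, arXiv:2608.25947.

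\bibitem[HJ14]{hub-jor}
A.~Huber and C.~J\"order, \emph{Differential forms in the h-topology},
Algebr. Geom. \textbf{1} (2014), 449--478.

\bibitem[JM12]{jon-mus}
M.~Jonsson and M.~Musta\c{t}\u{a}, \emph{Valuations and asymptotic invariants for
sequences of ideals}, Ann. Inst. Fourier \textbf{62} (2012), 2145--2209.

\bibitem[Kol86]{k-hdi2}
J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves II}, Ann. of Math.
\textbf{124} (1986), 171--202.

\bibitem[K+92]{k-etal}
J.~Koll\'ar et al., \emph{Flips and abundance for algebraic threefolds},
Ast\'erisque \textbf{211} (1992).

\bibitem[Kol11]{k-loc}
J.~Koll\'ar, \emph{A local version of the Kawamata--Viehweg vanishing theorem},
Pure Appl. Math. Q. \textbf{7} (2011), 1477--1494; arXiv:1005.4843.

\bibitem[Kol13]{k-book}
J.~Koll\'ar, \emph{Singularities of the minimal model program}, with the
collaboration of S.~Kov\'acs, Cambridge Tracts in Math. 200, Cambridge Univ.
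Press, 2013.

\bibitem[KK10]{k-k-db}
J.~Koll\'ar and S.~J. Kov\'acs, \emph{Log canonical singularities are Du Bois},
J. Amer. Math. Soc. \textbf{23} (2010), 791--813.

\bibitem[KX16]{k-xu}
J.~Koll\'ar and C.~Xu, \emph{The dual complex of Calabi--Yau pairs},
Invent. Math. \textbf{205} (2016), 527--557.

\bibitem[Kov11]{kov-irr}
S.~J. Kov\'acs, \emph{Irrational centers}, Pure Appl. Math. Q. \textbf{7} (2011),
1495--1515.

\bibitem[KS16]{kov-sch}
S.~J. Kov\'acs and K.~Schwede, \emph{Inversion of adjunction for rational and
Du Bois pairs}, Algebra Number Theory \textbf{10} (2016), 969--1000.

\bibitem[MSS17]{mss}
L.~Ma, K.~Schwede and K.~Shimomoto, \emph{Local cohomology of Du Bois
singularities and applications to families}, Compos. Math. \textbf{153} (2017),
2147--2170.

\bibitem[PS14]{pat-sch}
Zs.~Patakfalvi and K.~Schwede, \emph{Depth of $F$-singularities and base change of
relative canonical sheaves}, J. Inst. Math. Jussieu \textbf{13} (2014), 43--63.

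\bibitem[Sza94]{szabo}
E.~Szab\'o, \emph{Divisorial log terminal singularities}, J. Math. Sci. Univ.
Tokyo \textbf{1} (1994), 631--639.

\end{thebibliography}

\end{document}
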